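\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}

\title{The variance of the spectrum at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectrum at infinity, Dimca's conjecture, Newton polytope, half-open decomposition, affine modification}

\begin{document}

\begin{abstract}
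Dimca conjectured that the variance of the spectrum at infinity of a weakly tame polynomial is at least one twelfth of its width. We show that this is false in $n$ variables for every $n\geq 2$. The polynomial $x^2+xy+x^3y^2$ is a counterexample. We compute spectra as sums over half-open cones, find pieces for which the inequality fails, and add further such pieces by a birational substitution. In $n\geq 3$ variables, the width can approach its largest possible value $n$ while the variance approaches $1/12$. In four or more variables, and for functions on affine surfaces, no positive constant can replace $1/12$.
\end{abstract}

\maketitle

\section{Introduction}
The spectrum is a finite multiset of rational numbers that records the monodromy and the Hodge filtration on the vanishing cohomology of a function. It is attached to an isolated critical point and, in a global version, to a polynomial $f\colon\C^n\to\C$ that has no vanishing cycles at infinity~\cite{NS,Sabbah}. The \textbf{spectrum at infinity} of such a polynomial consists of numbers $0<\alpha_1\leq\dots\leq\alpha_\mu<n$ that are symmetric about $n/2$, where $\mu$ is the total Milnor number. Its \textbf{variance} and its \textbf{width} are
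\[
\Var(f) \ = \ \frac1\mu\sum_{i=1}^\mu\Big(\alpha_i-\frac n2\Big)^2
\qquad\text{and}\qquad
W(f) \ = \ \alpha_\mu-\alpha_1 \, .
\]

In 2000, Hertling~\cite{Hertling} conjectured that the variance of the spectrum of an isolated critical point is at most one twelfth of its width. Dimca~\cite{Dimca} proposed the opposite inequality for polynomials (see also~\cite[Section~1]{BH}).

\begin{conj*}[Dimca]
Every weakly tame polynomial $f\colon\C^n\to\C$ with $\mu\geq 1$ satisfies
\begin{equation}\label{eq:dimca}
\Var(f) \ \geq \ \frac{W(f)}{12} \, .
\end{equation}
\end{conj*}

\noindent
Douai~\cite[Section~9]{Douai} states the same conjecture for tame functions on arbitrary smooth affine varieties and proves it for certain Laurent polynomials. Equality holds in~\eqref{eq:dimca} for all polynomials in one variable and for quasi-homogeneous polynomials~\cite{Dimca,Hertling}. In two variables, the main evidence is the following result.

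\begin{thm*}[Br\'elivet~\cite{Brelivet02}]
Inequality~\eqref{eq:dimca} holds for every convenient polynomial in two variables that is nondegenerate at infinity.
\end{thm*}

Br\'elivet also proved Hertling's local conjecture for all plane curve singularities~\cite{Brelivet04}. Very recently, Becerra, Katzarkov and Lupercio~\cite{BKL} disproved the local conjecture in four variables. Their germ has a variance slightly above the bound, whereas a counterexample to~\eqref{eq:dimca} needs a variance below it.

We show that Dimca's conjecture holds only for $n=1$ (Corollary~\ref{cor:all}). There is a parallel with the work of Berg, Jochemko and Silverstein~\cite{BJS} on second moments of lattice points. They pass to the numerator of a generating series and compute it piece by piece over a \textbf{half-open decomposition} in the sense of K\"oppe and Verdoolaege~\cite{KV}. They prove that the result is positive semidefinite for every lattice polygon, and they observe that it need not be so for a single half-open triangle. The spectrum is a numerator of the same kind, and Br\'elivet's theorem is a positivity statement for its second moment. Here, too, positivity fails for certain half-open pieces. Our counterexamples arise from a substitution that adds such a piece and leaves the rest of the spectrum unchanged.

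This substitution is an affine modification in the sense of Kaliman and Zaidenberg~\cite{KZ}. We describe its effect on the spectrum in Section~\ref{sec:spectra}. In Section~\ref{sec:halfopen}, we use half-open cones to determine the spectra of the polynomials that we modify.

Section~\ref{sec:plane} treats two variables. The polynomial $x^2+xy+x^3y^2$ has spectrum $\{\frac34,1,1,\frac54\}$, and so its variance $\frac1{32}$ is less than $W/12=\frac1{24}$. It belongs to an infinite family of nondegenerate counterexamples (Theorem~\ref{thm:plane}), so the word ``convenient'' cannot be removed from Br\'elivet's theorem. In Section~\ref{sec:higher}, we show that the failure in higher dimensions is far from marginal (Theorem~\ref{thm:main}). For every $n\geq3$, the width can be close to $n$ while the variance is close to $1/12$. For $n\geq4$, the ratio of the variance to the width can be arbitrarily small. In Section~\ref{sec:further}, we obtain the latter conclusion already in dimension two for Douai's form of the conjecture, and we close with open questions.

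Several notions of tameness are in use. Our polynomials satisfy Malgrange's condition, which implies both of the standard forms of weak tameness. We make no claim about the narrower class of polynomials that are tame in the sense of Broughton~\cite{Broughton}; see Question~\ref{q:tame}.

\section{Spectra at infinity}\label{sec:spectra}
We recall the notions that we need and refer to~\cite{Dimca,MT,NS,Sabbah} for details. Throughout, $\N$ denotes the set of nonnegative integers.

Let $f\colon\C^n\to\C$ be a polynomial. We call a sequence of points $q\in\C^n$ \textbf{asymptotically critical} if
\[
\|q\|\to\infty \, ,\qquad f(q)\text{ is bounded},\qquad \|q\|\cdot\|\nabla f(q)\|\to0 \, .
\]
Along such a sequence, every partial derivative of $f$ tends to zero, and so does its product with any coordinate. The polynomial satisfies \textbf{Malgrange's condition} if there is no asymptotically critical sequence. Since $f$ has finitely many critical values, its critical locus is then compact, and hence finite. When we verify the condition, we pass to subsequences without comment, so that each quantity under consideration converges in $\C\cup\{\infty\}$.

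A regular function $f$ on a smooth affine variety $U$ is \textbf{cohomologically tame} if it has finitely many critical points and there are an open embedding $\iota\colon U\to X$ and a proper extension $\bar f\colon X\to\C$ such that $R\iota_*\Q_U$ has no vanishing cycles with respect to $\bar f$ at points of $X\setminus U$. A polynomial is \textbf{weakly tame} if it is cohomologically tame or M-tame in the sense of N\'emethi and Zaharia~\cite{NZ}. Malgrange's condition implies both properties (see~\cite{NS,NZ,Parusinski,Sabbah}).

It is convenient to define spectra with compact supports. Let $f$ be a regular function on any complex variety $U$. As $c\to\infty$, the groups $H^j_c(f^{-1}(c))$ have a limit mixed Hodge structure $H^j_c(F_\infty)$, on which the semisimple part of the monodromy acts. For rational $\beta\in(0,1]$, let $H^j_c(F_\infty)_\beta$ be the eigenspace for $e^{2\pi i\beta}$, and set
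\[
S(U,f) \ = \ \sum_{j,l}(-1)^j\Big(\dim\Gr_F^lH^j_c(U)\,t^l-\sum_\beta\dim\Gr_F^lH^j_c(F_\infty)_\beta\,t^{l+\beta}\Big) \, .
\]
If $U$ is smooth of dimension $n$, then the \textbf{spectral polynomial} of $f$ is
\[
\Sp(U,f) \ = \ (-1)^nS(U,f) \, ,
\]
and we write $\Sp(f)$ when $U=\C^n$. This is the form of the definition used in~\cite{MT}. The monodromy is oriented so that a quasi-homogeneous polynomial receives its usual spectrum. If $f$ is cohomologically tame, then $\Sp(U,f)=\sum_{i=1}^\mu t^{\alpha_i}$ is the generating polynomial of its spectrum at infinity~\cite{Sabbah}. For $n=0$, the definition gives $\Sp(f)=1$.

The following rules are standard (compare~\cite{MT,Raibaut}).

\begin{lemma}\label{lem:rules}
Let $f$ be a regular function on a variety $U$. Then
\begin{enumerate}
\item[(i)] $S(U,f)=S(Z,f)+S(U\setminus Z,f)$ for every closed subvariety $Z\subseteq U$;
\item[(ii)] $S(U\times\C,f\circ\pr_1)=t\,S(U,f)$;
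\item[(iii)] $S(U\times\C,\pr_2)=0$;
\item[(iv)] $S(U,f+c)=S(U,f)$ for every constant $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The direct images with compact supports from $U\setminus Z$, $U$ and $Z$ form a distinguished triangle of complexes of mixed Hodge modules on $\C$, and taking nearby cycles at infinity is exact~\cite{Saito}. This gives~(i). The K\"unneth formula gives~(ii). In~(iii), every fiber is $U$ and the monodromy is trivial, so only $\beta=1$ occurs and the two terms in the definition cancel. Finally, the Hodge numbers of a limit do not depend on the local coordinate at infinity, which gives~(iv).
\end{proof}

We can now describe the operation behind all of our examples. We write $y=(y_1,\dots,y_k)$, where $k\geq0$.

\begin{prop}\label{prop:modify}
Let $f\in\C[x,s,y]$ satisfy $f(0,s,y)=s+g(y)$. Let $P\in\C[s]$ have degree $d\geq1$ and simple roots, and let $U_P\subset\C^{k+3}$ be the smooth hypersurface $xw=P(s)$. Then
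\begin{align}
\Sp(U_P,f) \ &= \ \Sp(f)+d\,t\Sp(g) \, ,\label{eq:UP}\\
\Sp\big(f(x,xw,y)\big) \ &= \ \Sp(f)+t\Sp(g) \, ,\label{eq:subst}\\
\Sp\big(f+u(xw-P(s))\big) \ &= \ t\Sp(f)+d\,t^2\Sp(g) \, ,\label{eq:cayley}
\end{align}
where the last two polynomials are functions on $\C^{k+2}$ and $\C^{k+4}$, respectively.
\end{prop}

\begin{proof}
On the hyperplane $x=0$ of $\C^{k+2}$, the function $f=s+g(y)$ can replace $s$ as a coordinate. By Lemma~\ref{lem:rules}(iii), this hyperplane contributes nothing, so $S(\{x\neq0\},f)=S(\C^{k+2},f)$. Forgetting $w$ identifies the part of $U_P$ where $x\neq0$ with $\{x\neq0\}\subset\C^{k+2}$. The rest of $U_P$ consists of $d$ copies of $\C^k\times\C$ with coordinates $(y,w)$, one for each root of $P$. On each copy, $f$ equals $g(y)$ plus a constant. Hence
\[
S(U_P,f) \ = \ S(\C^{k+2},f)+d\,t\,S(\C^k,g) \, ,
\]
which is~\eqref{eq:UP}. The case $P(s)=s$ is~\eqref{eq:subst}.

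Equation~\eqref{eq:cayley} is an instance of the Cayley trick. Where $xw\neq P(s)$, the function can replace $u$ as a coordinate, so this open set contributes nothing. Its complement is $U_P\times\C$, which contributes $t\,S(U_P,f)$.
\end{proof}

The summand $t\Sp(g)$ in~\eqref{eq:subst} has the same center as $\Sp(f)$. It can be much narrower than $\Sp(f)$, and it can have many more terms.

\section{Spectra and half-open cones}\label{sec:halfopen}
The \textbf{Newton polytope} $\Gamma$ of a polynomial $f$ is the convex hull of the origin and the exponents of $f$. We call $f$ \textbf{convenient} if $\Gamma$ contains a nonzero point of each coordinate axis. We call $f$ \textbf{nondegenerate at infinity} if, for each face of $\Gamma$ not containing the origin, the sum of the terms of $f$ on that face has no critical point in $(\C^*)^n$. This is automatic when the exponents on each such face are linearly independent, as they will be below. For convenient $f$ and $m\in\N^n$, let $\nu(m)=\min\{\lambda\geq0: m\in\lambda\Gamma\}$. For $I\subseteq[n]$, let $\N^I$ be the set of points of $\N^n$ whose coordinates outside $I$ vanish.

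\begin{thm}[\cite{Kouchnirenko,Sabbah}; see also~\cite{MT}]\label{thm:newton}
If $f$ is convenient and nondegenerate at infinity, then
\[
\Sp(f) \ = \ \sum_{I\subseteq[n]}(-1)^{n-|I|}(1-t)^{|I|}\sum_{m\in\N^I}t^{\nu(m)} \, .
\]
\end{thm}

For example, $\nu$ is linear for a sum of powers, and we obtain
\begin{equation}\label{eq:powers}
\Sp(y_1^{e_1}+\dots+y_k^{e_k}) \ = \ \prod_{i=1}^k\ \sum_{j=1}^{e_i-1}t^{j/e_i} \, .
\end{equation}

\subsection{Half-open cones}
Let $v_1,\dots,v_n$ be linearly independent lattice points on a facet of $\Gamma$ not containing the origin, and let $J\subseteq[n]$. Consider the \textbf{half-open cone} and the \textbf{half-open parallelepiped}
\begin{align*}
C \ &= \ \Big\{\sum\lambda_iv_i \ : \ \lambda_i>0\text{ for }i\in J,\ \ \lambda_i\geq0\text{ for }i\notin J\Big\} \, ,\\
\Pi \ &= \ \Big\{\sum\lambda_iv_i \ : \ 0<\lambda_i\leq1\text{ for }i\in J,\ \ 0\leq\lambda_i<1\text{ for }i\notin J\Big\} \, .
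\end{align*}
The translates of $\Pi$ by nonnegative integer combinations of the $v_i$ partition $C$. Since $\nu$ is linear on $C$ and $\nu(v_i)=1$, we have
\begin{equation}\label{eq:box}
(1-t)^n\sum_{m\in C\cap\Z^n}t^{\nu(m)} \ = \ \sum_{m\in\Pi\cap\Z^n}t^{\nu(m)} \, .
\end{equation}
Thus a partition of the orthant into half-open cones reduces Theorem~\ref{thm:newton} to a finite count, as in~\cite[Section~3]{BJS}.

\subsection{Two families of polytopes}
For integers $a,b\geq2$, we set
\[
\omega \ = \ \frac{a-1}{ab}\qquad\text{and}\qquad G_{a,b} \ = \ \sum_{i=1}^a\sum_{j=1}^{b-1}t^{i/a+j\omega} \, .
\]

\begin{prop}\label{prop:polygon}
If $h(x,s)=s+xs^b\pm x^a$, then $\Sp(h)=G_{a,b}+t$.
\end{prop}

\begin{proof}
The Newton polygon has vertices $(0,0)$, $(a,0)$, $(1,b)$ and $(0,1)$. We partition the quadrant into the closed cone spanned by $(a,0)$ and $(1,b)$, and the cone spanned by $(1,b)$ and $(0,1)$ with the ray through $(1,b)$ removed.

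On the first cone, $\nu(i,j)=i/a+j\omega$. Its parallelepiped contains the lattice points $(i,0)$ with $0\leq i<a$, and the lattice points $(i,j)$ with $1\leq i\leq a$ and $1\leq j<b$. The second cone is unimodular. Its parallelepiped contains only $(0,1)$, which contributes $t$. In Theorem~\ref{thm:newton}, the two axes contribute $-\sum_{i=0}^{a-1}t^{i/a}$ and $-1$, and the origin contributes $1$. The sum of all these terms is $G_{a,b}+t$.
\end{proof}

\begin{prop}\label{prop:simplex}
For $n,p\geq2$, we have
\[
\Sp\big(x_1+\dots+x_n+(x_1\cdots x_n)^p\big) \ = \ \sum_{j=1}^{np-1}t^{j/p} \, .
\]
\end{prop}

\begin{proof}
Let $e_1,\dots,e_n$ be the unit vectors and let $\mathbf 1$ be their sum. The facets not containing the origin are spanned by $p\mathbf 1$ and all but one of the $e_j$. Let $C_i$ be the set of points of the orthant whose smallest coordinate occurs first in position $i$. These sets partition the orthant. Each $C_i$ is the half-open cone generated by $p\mathbf 1$ and the $e_j$ with $j\neq i$, in which the coefficients of $e_1,\dots,e_{i-1}$ are positive. The lattice points of its parallelepiped are $r\mathbf 1+e_1+\dots+e_{i-1}$ for $0\leq r<p$, and there $\nu=r/p+i-1$. By~\eqref{eq:box}, the term $I=[n]$ of Theorem~\ref{thm:newton} is $\sum_{j=0}^{np-1}t^{j/p}$. For every other $I$, the function $\nu$ is the coordinate sum on $\N^I$, so the term is $(-1)^{n-|I|}$. These terms add up to $-1$.
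\end{proof}

\section{Counterexamples in the plane}\label{sec:plane}
For a finite sum $S=\sum_it^{\alpha_i}$ and a real number $W$, we define the \textbf{defect} in dimension $n$ by
\[
\delta_W(S) \ = \ \sum_i\Big(12\big(\alpha_i-\tfrac n2\big)^2-W\Big) \, .
\]
It is additive in $S$, and~\eqref{eq:dimca} says that $\delta_{W(f)}(\Sp(f))\geq0$. All second moments below follow from the identity
\begin{equation}\label{eq:moment}
12\sum_{j=1}^{N-1}\Big(j-\frac N2\Big)^2 \ = \ N(N-1)(N-2) \, .
\end{equation}
For $n=1$, a polynomial of degree $N\geq 2$ has spectrum $\{j/N: 0<j<N\}$, and~\eqref{eq:moment} gives equality in~\eqref{eq:dimca}. For the rest of this section, $n=2$.

The two pieces in Proposition~\ref{prop:polygon} have opposite defects.

\begin{lemma}\label{lem:defect}
The exponents of $G_{a,b}$ are symmetric about $1$ and have width $W=2(b-1)\omega>0$. Moreover,
\[
\delta_W(G_{a,b}) \ = \ W\qquad\text{and}\qquad\delta_W(t) \ = \ -W \, .
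\]
\end{lemma}

\begin{proof}
The exponents are the sums of two arithmetic progressions, with centers $(a+1)/(2a)$ and $b\omega/2=(a-1)/(2a)$. So they are symmetric about $1$, and the smallest one is $1/a+\omega=1-(b-1)\omega$. By~\eqref{eq:moment}, twelve times their second moment about $1$ is
\[
a(b-1)\Big(\frac{a^2-1}{a^2}+\omega^2b(b-2)\Big) \ = \ 2(a-1)(b-1)(1-\omega) \, .
\]
Since $(a-1)(1-\omega)=\omega(ab-a+1)$, this equals $(a(b-1)+1)W$. There are $a(b-1)$ exponents, so $\delta_W(G_{a,b})=W$. The last claim is clear.
\end{proof}

Thus the polynomials of Proposition~\ref{prop:polygon} satisfy~\eqref{eq:dimca} with equality, and the half-open unimodular cone uses up the whole surplus of the closed one. The substitution $s=xw$ adds its contribution a second time.

\begin{thm}\label{thm:plane}
For all $a,b\geq2$, the polynomial $f=x^a+xw+x^{b+1}w^b$ is nondegenerate at infinity and satisfies Malgrange's condition. Its spectral polynomial is $G_{a,b}+2t$, and
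\[
\Var(f) \ = \ \frac{\mu-1}{\mu}\cdot\frac{W(f)}{12} \ < \ \frac{W(f)}{12} \, ,\qquad\text{where }\ \mu=a(b-1)+2 \, .
\]
\end{thm}

\begin{proof}
Any two of the three exponents are linearly independent, and the three are not collinear, so $f$ is nondegenerate at infinity. We have $f=h(x,xw)$ for $h=s+xs^b+x^a$, and $h(0,s)=s$. By~\eqref{eq:subst} with $k=0$ and Proposition~\ref{prop:polygon}, $\Sp(f)=G_{a,b}+2t$. Lemma~\ref{lem:defect} gives $\delta_W(\Sp(f))=-W$, which is the formula for the variance.

Suppose that there is an asymptotically critical sequence. Write $A=x^a$, $B=xw$ and $C=x^{b+1}w^b$. Then
\[
x\,\partial_xf-w\,\partial_wf \ = \ aA+C \ \to \ 0\qquad\text{and}\qquad w\,\partial_wf \ = \ B+bC \ \to \ 0 \, .
\]
Hence $f=(1-b-1/a)C+o(1)$, so $A$, $B$ and $C$ are bounded. In particular, $x$ is bounded, and so $w\to\infty$. But then $\partial_xf=ax^{a-1}+w+(b+1)B^b\to\infty$, a contradiction.
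\end{proof}

\begin{ex}\label{ex:small}
For $a=b=2$, we obtain $f=x^2+xw+x^3w^2$ and
\[
\Sp(f) \ = \ t^{3/4}+2t+t^{5/4} \, ,\qquad\Var(f) \ = \ \frac1{32} \ < \ \frac1{24} \ = \ \frac{W(f)}{12} \, .
\]
This can be seen directly. For $c\neq0$, the substitution $v=1+2x^2w$ identifies $f^{-1}(c)$ with the curve $v^2=1+4cx-4x^3$ minus its two points with $x=0$. For large $c$, this is an elliptic curve with three punctures, each fixed by the monodromy. The punctures give the spectral number $1$ twice. Rescaling $x$ by $c^{1/2}$ and $v$ by $c^{3/4}$ shows that the periods of $dx/v$ have order $c^{-1/4}$. This gives the spectral numbers $3/4$ and $5/4$.
\end{ex}

Modifying along several lines makes the defect unbounded, so no additive constant repairs the inequality $\delta_W\geq0$.

\begin{thm}\label{thm:lines}
Let $d\geq3$ and $R=w^{d-1}-1$. The polynomial $f_d=vwR+v^dR^{d+1}$ in the variables $v,w$ satisfies Malgrange's condition, and
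\[
\delta_{W(f_d)}(\Sp(f_d)) \ = \ -2(d-2) \, ,\qquad\frac{12\Var(f_d)}{W(f_d)} \ = \ \frac{(d-1)^2}{d^2-d+1} \, .
\]
\end{thm}

\begin{proof}
Let $h=s+xs^{d-1}-x^d$ and $f'=h(x,xw)=xw+x^dR$. As before, $\Sp(f')=G_{d,d-1}+2t$. The substitution $x=vR$ turns $f'$ into $f_d$, and it is an isomorphism where $R\neq0$. The set $R=0$ consists of $d-1$ lines. On each of them, $f'$ is a nonzero multiple of the coordinate $x$, while $f_d$ is constant. By Lemma~\ref{lem:rules},
\[
\Sp(f_d) \ = \ \Sp(f')+(d-1)t \ = \ G_{d,d-1}+(d+1)t \, .
\]
Here $\mu=d^2-d+1$ and $W=2(d-2)/d$. Lemma~\ref{lem:defect} gives the defect $-dW$, and both formulas follow.

Suppose that there is an asymptotically critical sequence, and put $x=vR$. Since $f_d=xw+x^dR$ is bounded and $v\,\partial_vf_d=xw+d\,x^dR\to0$, both $xw$ and $x^dR$ are bounded. If $w\to\infty$, then $x^{d-1}R$ is bounded, and so
\[
\partial_vf_d \ = \ R\,(w+d\,x^{d-1}R) \ \to \ \infty \, ,
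\]
which is impossible. Hence $w\to w_0\in\C$ and $v\to\infty$. As $x^dR=v^dR^{d+1}$ is bounded, $R(w_0)=0$. Then $w_0R'(w_0)\neq0$ and $x$ is bounded, so
\[
\partial_wf_d \ = \ v(R+wR')+(d+1)x^dR' \ \to \ \infty \, ,
\]
which is again impossible.
\end{proof}

\section{Small variance in higher dimensions}\label{sec:higher}
For $k\geq1$, the polynomial $g$ in Proposition~\ref{prop:modify} can have arbitrarily many spectral numbers. The point is to vary $g$ without changing $\Sp(f)$. This leads to our main result.

\begin{thm}\label{thm:main}
Let $\varepsilon>0$.
\begin{enumerate}
\item[(i)] For every $n\geq3$, there is a polynomial $\Phi\colon\C^n\to\C$ satisfying Malgrange's condition with $W(\Phi)>n-\varepsilon$ and $\Var(\Phi)<\frac1{12}+\varepsilon$.
\item[(ii)] For every $n\geq4$, there is a polynomial $\Psi\colon\C^n\to\C$ satisfying Malgrange's condition with $W(\Psi)>n-2-\varepsilon$ and $\Var(\Psi)<\varepsilon$.
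\end{enumerate}
\end{thm}

Both parts start from the same polynomial. Fix integers $k\geq0$ and $p,e\geq2$, and let
\[
g \ = \ y_1^e+y_2^2+\dots+y_k^2 \, ,
\]
where $g=0$ if $k=0$. On $\C^{k+2}$ with coordinates $(x,s,y)$, set
\[
z \ = \ s+g(y)-\sum_iy_i \, ,\qquad M \ = \ (xz\,y_1\cdots y_k)^p \, ,
\]
and define
\begin{equation}\label{eq:base}
f \ = \ x+s+g(y)+M \ = \ x+z+\sum_iy_i+M \, .
\end{equation}
Then $f(0,s,y)=s+g(y)$. On the other hand, $(x,z,y)$ is also a system of coordinates, in which $f$ is the polynomial of Proposition~\ref{prop:simplex}. Therefore
\begin{equation}\label{eq:basesp}
\Sp(f) \ = \ \sum_{j=1}^{(k+2)p-1}t^{j/p} \, ,
\end{equation}
independently of $e$.

All partial derivatives below are taken in the coordinates $(x,s,y)$. We write $g_i=\partial g/\partial y_i$, which depends only on $y_i$. The chain rule gives
\begin{equation}\label{eq:partials}
\begin{gathered}
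x\,\partial_xf \ = \ x+pM \, ,\qquad z\,\partial_sf \ = \ z+pM \, ,\\
\partial_{y_i}f \ = \ 1+\frac{pM}{y_i}+(g_i-1)\,\partial_sf\quad\text{if }y_i\neq0 \, .
\end{gathered}
\end{equation}
Also, $\partial_sf=1$ on the hyperplane $x=0$. The next lemma contains most of the verification of Malgrange's condition.

\begin{lemma}\label{lem:bounded}
Consider a sequence in $\C^{k+2}$ along which $f$ is bounded, $x\,\partial_xf\to0$, and $\partial_{y_i}f\to0$ for all $i$. Assume that $\partial_sf\to0$ along every subsequence with $x\to\infty$. Then the sequence is bounded.
\end{lemma}

\begin{proof}
It suffices to show that every subsequence has a bounded subsequence. By~\eqref{eq:partials}, we have $x=-pM+o(1)$.

Suppose first that $M\to\infty$. Then $x\to\infty$, so $\partial_sf\to0$, and~\eqref{eq:partials} gives $z/M\to-p$. Hence $|y_1\cdots y_k|=|M|^{1/p}/|xz|\to0$. This is absurd if $k=0$. If $k\geq1$, then some $y_i$ tends to zero through nonzero values. For this $i$, we have $pM/y_i\to\infty$ and $(g_i-1)\partial_sf\to0$. So $\partial_{y_i}f\to\infty$, a contradiction.

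Therefore $M$ and $x$ are bounded, and by~\eqref{eq:base} so is $z+\sum_iy_i$. Let $I$ be the set of indices $i$ with $y_i\to\infty$. If $I$ is empty, then $z$ and $s$ are bounded, and we are done. Suppose that $I$ is not empty. For $i\in I$, we have $g_i\to\infty$, and~\eqref{eq:partials} gives $(g_i-1)\partial_sf\to-1$. Thus $\partial_sf\to0$, and $g_i/g_j\to1$ for all $i,j\in I$. Since $z(1-\partial_sf)=-pM$, the sequence $z$ is bounded. Hence $\sum_{i\in I}y_i$ is bounded.

It follows that $I$ has at least two elements, so it contains some $j\geq2$. For $i\in I$ with $i\geq2$, we have $y_i/y_j=g_i/g_j\to1$. If $1\in I$, then $ey_1^{e-1}/(2y_j)\to1$, so $y_1/y_j$ tends to $1$ for $e=2$ and to $0$ for $e>2$. In all cases, $\sum_{i\in I}y_i/y_j$ tends to a positive integer. This contradicts the boundedness of $\sum_{i\in I}y_i$.
\end{proof}

\begin{lemma}\label{lem:Phi}
The polynomial $\Phi(x,w,y)=f(x,xw,y)$ satisfies Malgrange's condition.
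\end{lemma}

\begin{proof}
Suppose that there is an asymptotically critical sequence, and put $s=xw$. We have
\[
\partial_w\Phi \ = \ x\,\partial_sf \, ,\qquad\partial_x\Phi \ = \ \partial_xf+w\,\partial_sf \, ,\qquad\partial_{y_i}\Phi \ = \ \partial_{y_i}f \, .
\]
In particular, $x\,\partial_xf=x\,\partial_x\Phi-w\,\partial_w\Phi\to0$, and $\partial_sf\to0$ if $x\to\infty$. By Lemma~\ref{lem:bounded}, the point $(x,s,y)$ stays bounded. So $w\to\infty$ and $x=s/w\to0$. Then $\partial_sf\to1$ and $\partial_xf$ is bounded, which gives $\partial_x\Phi\to\infty$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:Psi}
If $P\in\C[s]$ is nonconstant and has simple roots, then the polynomial $\Psi=f+u(xw-P(s))$ satisfies Malgrange's condition.
\end{lemma}

\begin{proof}
Suppose that there is an asymptotically critical sequence. We have $\partial_{y_i}\Psi=\partial_{y_i}f$ and
\begin{align*}
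\partial_u\Psi \ &= \ xw-P(s) \, , & \partial_w\Psi \ &= \ ux \, ,\\
\partial_x\Psi \ &= \ \partial_xf+uw \, , & \partial_s\Psi \ &= \ \partial_sf-uP'(s) \, .
\end{align*}
Hence $f=\Psi-u\,\partial_u\Psi$ is bounded, and
\[
x\,\partial_xf \ = \ x\,\partial_x\Psi-w\,\partial_w\Psi \ \to \ 0 \, ,\qquad uP(s) \ = \ w\,\partial_w\Psi-u\,\partial_u\Psi \ \to \ 0 \, .
\]
If $x\to\infty$, then $u\to0$. Since $|P'|$ is at most a constant multiple of $1+|P|$, we then have $uP'(s)\to0$, and so $\partial_sf\to0$. By Lemma~\ref{lem:bounded}, the point $(x,s,y)$ stays bounded. Consequently, $uw$, $xw$ and $uP'(s)$ are bounded.

If $u\to\infty$, then $P(s)\to0$ and $P'(s)\to0$, which is impossible because the roots of $P$ are simple. So $w\to\infty$. Then $u\to0$ and $x\to0$, which gives $\partial_s\Psi\to1$, a contradiction.
\end{proof}

It remains to compute the two spectra.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
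For~(i), take $k=n-2$ and let $\Phi$ be as in Lemma~\ref{lem:Phi}. By~\eqref{eq:subst}, \eqref{eq:powers} and~\eqref{eq:basesp},
\[
\Sp(\Phi) \ = \ \sum_{j=1}^{np-1}t^{j/p}+t^{(n-1)/2}\sum_{j=1}^{e-1}t^{j/e} \, .
\]
The extreme exponents belong to the first sum, so $W(\Phi)=n-2/p$. By~\eqref{eq:moment},
\begin{equation}\label{eq:varPhi}
12\Var(\Phi) \ = \ \frac1{np+e-2}\Big(\frac{n(np-1)(np-2)}{p}+\frac{(e-1)(e-2)}{e}\Big) \, .
\end{equation}
For fixed $p$, this tends to $1$ as $e\to\infty$. We first choose $p>2/\varepsilon$ and then choose $e$ large.

For~(ii), take $k=n-4$ and $e=2$, so that $\Sp(g)=t^{k/2}$. Let $\Psi$ be as in Lemma~\ref{lem:Psi} with $\deg P=d$, and put $N=(n-2)p$. By~\eqref{eq:cayley} and~\eqref{eq:basesp},
\[
\Sp(\Psi) \ = \ t\sum_{j=1}^{N-1}t^{j/p}+d\,t^{n/2} \, .
\]
Hence $W(\Psi)=n-2-2/p$, and
\[
12\Var(\Psi) \ = \ \frac{N(N-1)(N-2)}{p^2(N-1+d)} \, .
\]
We first choose $p>2/\varepsilon$ and then choose $d$ large.
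\end{proof}

\begin{ex}
For $n=3$, $p=2$ and $e=20$, we obtain
\[
\Phi \ = \ x+xw+y^{20}+x^2y^2\,(y^{20}-y+xw)^2 \, .
\]
Here $\mu=24$ and $W(\Phi)=2$, while~\eqref{eq:varPhi} gives $12\Var(\Phi)=157/80<2$.
\end{ex}

Let $c_n$ be the infimum of $12\Var(f)/W(f)$ over all polynomials in $n$ variables that satisfy Malgrange's condition and have positive width. Dimca's conjecture predicts $c_n=1$. Equation~\eqref{eq:moment}, Theorem~\ref{thm:lines} with $d=3$, and Theorem~\ref{thm:main} give the following.

\begin{cor}\label{cor:all}
Dimca's conjecture holds in $n$ variables if and only if $n=1$. Moreover,
\[
c_1=1 \, ,\qquad c_2\leq\frac47 \, ,\qquad c_3\leq\frac13 \, ,\qquad c_n=0\quad\text{for }n\geq4 \, .
\]
\end{cor}

\section{Further results and outlook}\label{sec:further}
Douai's form of the conjecture allows any smooth affine variety as the domain. In that generality, no positive constant survives even in dimension two.

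\begin{prop}\label{prop:surface}
Let $p\geq2$, and let $P$ have degree $d\geq1$ and simple roots. On the Danielewski surface $U_P=\{xw=P(s)\}\subset\C^3$, the function $f=x+s+(xs)^p$ is cohomologically tame. Its spectrum has width $2-2/p$, and its variance tends to zero as $d\to\infty$.
\end{prop}

\begin{proof}
By~\eqref{eq:UP} and Proposition~\ref{prop:simplex}, $\Sp(U_P,f)=\sum_{j=1}^{2p-1}t^{j/p}+d\,t$. So only tameness has to be shown. Where $x\neq0$, the critical points are those of $f$ on $\C^2$, which are finite in number. For each root $s_0$ of $P$, the functions $x$ and $w$ are local coordinates along the line $x=0$, $s=s_0$. There $f=s_0+x(1+w/P'(s_0))+O(x^2)$, so this line contains exactly one critical point.

The functions $r=xs$, $v=x-s$ and $c=f$ identify $\C^2$ with the surface $v^2=(c-r^p)^2-4r$. In the coordinates $\rho=1/r$ and $V=v/r^p$, this equation reads
\[
V^2 \ = \ (c\rho^p-1)^2-4\rho^{2p-1} \, .
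\]
Adding the two curves $\rho=0$, $V=\pm1$ gives a smooth surface on which $c$ is proper. These two curves and the line $x=0$ are three disjoint sections of $c$. Now blow up the $d$ points $x=P(s)=0$. The complement of the strict transforms of the three sections is $U_P$. These strict transforms are again disjoint sections on a smooth surface, so $c$ is a submersion along them. Near each of their points, the surface and its boundary are therefore a product over the $c$-line, and there are no vanishing cycles.
\end{proof}

Corollary~\ref{cor:all} determines $c_n$ in all but two dimensions.

\begin{ques}
Are $c_2$ and $c_3$ positive? If so, what are their values?
\end{ques}

In both planar families, each added copy of the spectral number $1$ comes with an additional irreducible component of the fiber over zero. This suggests a correction term.

\begin{ques}
Let $f$ be a weakly tame polynomial in two variables, and let $\kappa$ be the sum over all fibers of the number of irreducible components minus one. Is $12\sum_i(\alpha_i-1)^2\geq(\mu-\kappa)\,W(f)$?
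\end{ques}

Finally, a polynomial is tame in the sense of Broughton~\cite{Broughton} if its gradient is bounded away from zero outside a compact set. This is stronger than Malgrange's condition, and the polynomial of Example~\ref{ex:small} does not have this property. Indeed, $\partial_xf$ vanishes on a branch with $x\to0$ and $w\sim-1/(3x^2)$. Along this branch, $\partial_wf\to0$, although $f\to\infty$.

\begin{ques}\label{q:tame}
Does~\eqref{eq:dimca} hold for all polynomials in two or three variables that are tame in the sense of Broughton?
\end{ques}

\end{document}
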